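\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\allowdisplaybreaks

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\tv}{\tilde{\mathbf{v}}}
\newcommand{\BA}{B_{\mathcal A}}
\newcommand{\BD}{B_{\mathcal D}}
\newcommand{\Wbar}{\overline{W}}
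\newcommand{\mg}{\mathrm{mg}}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\Unseat}{\textnormal{\textsc{Unseat}}}
\newcommand{\Rec}{\textnormal{\textsc{Rec}}}
\newcommand{\Att}{\textnormal{\textsc{Attack}}}
\newcommand{\LAtt}{\textnormal{\textsc{List-Attack}}}
\newcommand{\SSum}{\textnormal{\textsc{Subset Sum}}}
\newcommand{\SInt}{\textnormal{\textsc{Sum Interdiction}}}

\title{\bf Characterizing Scoring Rules by Recounting Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An attacker forges the results of some voting districts in favor of his candidate, and a defender then recounts a limited number of districts in order to unseat that candidate. This game has so far been studied for Plurality. We study it, for any fixed number of candidates, under every anonymous, neutral, homogeneous and continuous voting rule with connected winning regions. We prove that, unless $\mathrm{P}=\mathrm{NP}$, the defender's problem can be solved in polynomial time if and only if the rule is a scoring rule. The attacker's problem splits along the same line. For scoring rules it is in P with unary vote counts and in NP with binary vote counts; for the other rules it is NP-complete and $\Sigma_2^P$-complete, respectively. These lower bounds hold throughout the class when the available forgeries are listed in the input. When the attacker can rewrite ballots freely, they hold for a general family of piecewise linear rules, and for Plurality with Runoff, Instant Runoff and the common Condorcet rules.
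\end{abstract}

\section{Introduction}\label{sec:intro}

When the reported result of an election is suspected to be fraudulent, the usual remedy is to go back to the paper ballots. A full recount is slow and expensive, so the party that challenges the result may have to name a few districts. A fraudster who anticipates this will try to spread his forgeries so that no small recount undoes them. \citet{EGORV} modeled this situation as a two-stage game and analyzed it for Plurality. One of their findings is encouraging: if the attacker only moves votes to his own candidate, a greedy procedure finds a recount that unseats this candidate whenever one exists.

Many elections do not use Plurality. The President of France is elected with a runoff, the Australian House of Representatives uses Instant Runoff, and a number of organizations have adopted Condorcet methods such as the Schulze rule. Elkind et al.\ asked what happens beyond Plurality, and singled out Plurality with Runoff. One could go through the rules one at a time. However, someone who has to choose a rule would want a general answer. Which rules can be defended efficiently? And under which rules does the threat of a recount make an attack hard to plan?

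\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{llll}
\toprule
 & \bf Vote counts & \bf Scoring rules & \bf All other standard rules\\
\midrule
\Unseat, \Rec & unary & P, Prop.~\ref{prop:upper} & P, Prop.~\ref{prop:upper}\\
\Unseat & binary & P, Thm.~\ref{thm:scoring-easy} & NP-c$^{\,T}$, Thm.~\ref{thm:defender}\\
\Rec & binary & NP-c, Thm.~\ref{thm:scoring-hard} & NP-c$^{\,T}$, Thm.~\ref{thm:defender}\\[2mm]
\LAtt & unary & P, Thm.~\ref{thm:scoring-easy} & NP-c, Thm.~\ref{thm:list}\\
 & binary & NP-c, Thm.~\ref{thm:scoring-hard} & $\Sigma_2^P$-c$^{\,T}$, Thm.~\ref{thm:list}\\[2mm]
\Att & unary & P, Thm.~\ref{thm:scoring-easy} & NP-c$^{\,*}$, Thm.~\ref{thm:free}\\
 & binary & in NP, Thm.~\ref{thm:scoring-easy} & $\Sigma_2^P$-c$^{\,*}$, Thm.~\ref{thm:free}\\
\bottomrule
\end{tabular}
\caption{The complexity of the game for every fixed number $m\ge3$ of candidates. The first three rows concern the defender, and the rest concern the attacker. Entries marked $T$ use Turing reductions. Entries marked $*$ are proved for polyhedral rules and for the rules named in Proposition~\ref{prop:notch}.}
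\label{tab:results}
\end{table}

\paragraph{Our Contribution.}
We show that both questions are answered by a single dichotomy, summarized in Table~\ref{tab:results}. We work with rules that we call \emph{standard}: they are anonymous, homogeneous, neutral up to tie-breaking and continuous, and the set of vote distributions won by each candidate is connected. The last condition follows from weak forms of monotonicity. We do not assume that a rule is given by linear inequalities, or by a formula of any kind.

Our main result is a computational characterization of scoring rules:
\begin{quote}
\emph{Unless $\mathrm{P}=\mathrm{NP}$, scoring rules are the only standard rules under which the defender can efficiently decide whether a recount can unseat the reported winner.}
\end{quote}
Under every other standard rule, the number of districts that she needs cannot even be approximated within a factor of $k^{1-\varepsilon}$, where $k$ is the number of districts. The more demanding task of restoring a specified winner is NP-hard under every standard rule.

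For the attacker, leaving the class of scoring rules raises the complexity by one level of the polynomial hierarchy. This includes the regime closest to political elections, with few candidates and vote counts in unary. There, the defender's problem is easy under every rule, and so is the attacker's problem if there are no recounts. With recounts, the attacker's problem stays in P for scoring rules and becomes NP-complete otherwise. We prove this for all standard rules when each district comes with a list of feasible forgeries. When the attacker may instead rewrite a given number of ballots in any way he likes, as in the model of Elkind et al., we prove it for a general family of piecewise linear rules. We also prove it for Plurality with Runoff, Instant Runoff, Maximin, Schulze, Ranked Pairs, Kemeny and Copeland.

The proofs are geometric. A standard rule with convex winning regions is a scoring rule. On the other hand, we show that \emph{any} failure of convexity, however slight or irregular, produces arbitrarily long arithmetic progressions of vote counts on which a candidate wins everywhere except at the midpoint. Such a progression lets the rule test an exact equation. The reduction has to locate it with exponential precision for a rule that it cannot inspect, and it does so by solving instances of the recounting problem itself.

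\paragraph{Related Work.}
The closest work is that of \citet{EGORV}, from which we take the model, the idea of greedy recounting, and the use of zero-sum-free sets to obtain $\Sigma_2^P$-hardness. \citet{GMP20} study the parameterized complexity of their problems, again for Plurality. \citet{Yin18} and \citet{DMNS19} consider an attacker who deletes groups of voters. The latter paper proves hardness for scoring rules and for the rule that elects the Condorcet winner, with a defender who has to preserve the original outcome.

Classical dichotomy theorems for election attacks separate easy scoring rules from hard ones \citep{HH07,FHH09,HS16}. Outside that family, lower bounds are usually proved rule by rule. In particular, \citet{CSL07} show that destructive manipulation by weighted voters is hard for Plurality with Runoff and Instant Runoff with three candidates, using the balancing effect that appears in Example~\ref{ex:runoff}. They also show that this problem is easy for Maximin and Copeland, so its boundary differs from ours. Piecewise linear rules are known as generalized scoring rules \citep{XC08} or hyperplane rules \citep{MPR13}.

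\citet{Y75} characterized scoring rules by consistency across electorates, and \citet{M95} extended this characterization to general ballots. Our main theorem replaces consistency with a computational requirement. Its final step, from convexity to scores (Theorem~\ref{thm:convex}), is a variant of their argument.

\section{The Model}\label{sec:model}

We fix a set $C$ of $m\ge3$ \emph{candidates}, a tie-breaking order $\succ$ on $C$, and a finite set $\Omega$ of \emph{ballots} on which the permutations of $C$ act. For instance, ballots may be rankings, single names or approval sets. A \emph{tally} is a vector $\vv\in\mathbb{Z}_{\ge0}^\Omega$, and $|\vv|$ is the sum of its entries. A \emph{voting rule} $f$ maps each nonzero tally to a candidate, so it is anonymous by definition. Throughout, we assume that $f$ is computable in polynomial time from the binary encoding of the tally, and that it is \emph{homogeneous}: $f(\lambda\vv)=f(\vv)$ for every positive integer $\lambda$. Constants may depend on $f$.

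By homogeneity, $f$ is defined on the rational points of the open simplex
$\Delta=\{\vx\in\mathbb{R}_{>0}^\Omega:\sum_r x_r=1\}$.
Topological terms refer to the affine hull of $\Delta$. The \emph{winning region} $W_c$ of a candidate $c$ consists of the points of $\Delta$ that have a neighborhood in which $c$ wins at every rational point. The winning regions are open and pairwise disjoint. We call $c$ a \emph{co-winner} at $\vv$ if $\vv/|\vv|$ lies in the closure $\Wbar_c$.

\begin{definition}[Standard rule]
A voting rule $f$ is \emph{standard} if it is
\begin{itemize}
\item \emph{neutral}: $\sigma W_c=W_{\sigma c}$ for every candidate $c$ and permutation $\sigma$ of $C$;
\item \emph{continuous}: every nonzero tally has a co-winner, and $f$ selects the first one according to $\succ$;
\item \emph{connected}: every winning region is connected.
\end{itemize}
\end{definition}

If $f$ is continuous, then every open subset of $\Delta\cap\Wbar_c$ lies in $W_c$, since it misses $\Wbar_b$ for all $b\ne c$. Using this, we can derive connectedness from familiar axioms.

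\begin{proposition}
Let $f$ be a continuous rule on rankings. Suppose that, for some $\theta<1$, a candidate wins whenever she is ranked first on more than a $\theta$ fraction of the ballots. Then $f$ is connected if either
\begin{itemize}
\item[(i)] a co-winner always remains a co-winner when she is moved to the top of some ballots, or
\item[(ii)] a co-winner always remains a co-winner when ballots that rank her first are added.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), let $T$ be the linear map that moves $c$ to the top of every ballot. In case (ii), let $T$ be the constant map whose value is a single ballot with $c$ on top. Since $T\circ T=T$, the affine map $T_\lambda=(1-\lambda)\,\mathrm{id}+\lambda T$ is invertible for $0\le\lambda<1$, and it maps $\Delta$ into $\Delta$. The hypothesis gives $T_\lambda\vx\in\Wbar_c$ for rational $\lambda$ and rational $\vx\in W_c$, and hence for all $\lambda$ and $\vx\in W_c$. The set $T_\lambda W_c$ is open, so it lies in $W_c$. Thus a segment inside $W_c$ joins each $\vx\in W_c$ to the convex subset of $W_c$ where the share of first places of $c$ exceeds $\theta$.
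\end{proof}

A \emph{scoring rule} is given by real numbers $s(r,c)$, for $r\in\Omega$ and $c\in C$, such that $s(\sigma r,\sigma c)=s(r,c)$ for all $\sigma$ and some ballot gives different scores to two candidates. It elects a candidate maximizing $S_c(\vv)=\sum_r v_r\,s(r,c)$, with ties broken by $\succ$. On rankings these are the positional scoring rules, such as Plurality and Borda. Scoring rules are standard, with $W_c=\{\vx\in\Delta:S_c(\vx)>S_b(\vx)\text{ for all }b\neq c\}$.

An election has $n$ voters in $k$ \emph{districts}, with true tallies $\vv_1,\dots,\vv_k$ and \emph{true total} $\vv=\sum_i\vv_i$. The \emph{attacker} supports a candidate $p$. He selects a set $M$ of at most $\BA$ districts and reports a tally $\tv_i$ with $|\tv_i|=|\vv_i|$ for each $i\in M$; for $i\notin M$ we set $\tv_i=\vv_i$. We call $\tv_i-\vv_i$ the \emph{change} in district $i$. The \emph{defender} sees the true and the reported tallies, and recounts a set $R$ of at most $\BD$ districts. The rule is then applied to
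$\vv+\sum_{i\notin R}(\tv_i-\vv_i)$.
An attack is \emph{winning} if $p$ is elected after every such recount.

Thus our defender's aim is to unseat $p$. The defender of \citet{EGORV} maximizes the true Plurality score of the winner, which has no counterpart for a general rule. The two models have the same winning attacks when $p$ is the defender's least preferred candidate. Under Plurality they also agree on attacks that only move votes to $p$ \citep[Proposition~5.3]{EGORV}.

\begin{example}\label{ex:runoff}
Consider Plurality with Runoff, with $100$ ballots $pab$, $101$ ballots $apb$ and $101$ ballots $bpa$, where ballots are written from top to bottom. Then $p$ misses the runoff and $a$ wins. Suppose that in four districts the attacker turns $4$, $6$, $-10$ and $8$ ballots $bpa$ into $apb$, where a negative number indicates the opposite direction. Now $b$ falls behind $p$, and $p$ wins the runoff. If $\BD=1$, the defender succeeds only by recounting the fourth district, because $4+6-10=0$. She has to make the remaining forgeries cancel exactly.
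\hfill\qed
\end{example}

We study four decision problems for a voting rule $f$.
\begin{itemize}
\item $f$-\Unseat: Given true tallies, reported tallies whose winner is $p$, and $\BD$, is there a recount after which $p$ loses?
\item $f$-\Rec: Given the same input and a candidate $a\ne p$, is there a recount after which $a$ wins?
\item $f$-\LAtt: Given true tallies, $p$, $\BA$, $\BD$, and for each district a list of forged tallies that may be reported there, is there a winning attack?
\item $f$-\Att: Given true tallies, $p$, $\BA$, $\BD$, and for each district $i$ a bound $\gamma_i$ on the number of ballots that may be rewritten there, is there a winning attack?
\end{itemize}
Numbers are in binary unless we say otherwise. The following upper bounds hold for all rules.

\begin{proposition}\label{prop:upper}
The defender's problems are in {\em NP}, and the attacker's problems are in $\Sigma_2^P$. With unary input, the defender's problems are in {\em P}, and the attacker's problems are in {\em NP}; the latter are in {\em P} if $\BD=0$.
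\end{proposition}

\begin{proof}
The first sentence is immediate. There are at most $(n+1)^{|\Omega|}$ tallies with at most $n$ voters. With unary input, we can therefore process the districts one by one and record, for each partial total, the least budget needed to reach it, as in \citet[Theorem~3.2]{EGORV}. This solves the defender's problems, and the attacker's problems with $\BD=0$. It also lets us verify a guessed attack.
\end{proof}

Several of our reductions specify only the true total and the changes. This is justified by the next lemma.

\begin{lemma}\label{lem:realize}
Let $\vz$ be a tally, and let $\vd_1,\dots,\vd_h$ be integer vectors, each with entries summing to $0$. Suppose that $\vz+\sum_{i\in U}\vd_i$ is a tally for every $U\subseteq[h]$. Then we can efficiently build an election with true total $\vz$ in which the change in district $i\in[h]$ is $\vd_i$, and one further district is unchanged.
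\end{lemma}

\begin{proof}
Let the true and reported tallies of district $i$ be the negative part $\vd_i^-$ and the positive part $\vd_i^+$ of $\vd_i$. The last district gets $\vz-\sum_i\vd_i^-$. Its $r$-th entry is nonnegative, as we see by letting $U$ consist of those $i$ for which the $r$-th entry of $\vd_i$ is negative. Empty districts can be discarded.
\end{proof}

We reduce from two problems about integers. For a multiset $X$, let $\Sigma X$ denote the sum of its elements.

\begin{definition}[\SSum]
Given a multiset $X$ of positive integers and a positive integer $t$, decide whether $\Sigma X'=t$ for some $X'\subseteq X$.
\end{definition}

\begin{definition}[\SInt]
Given $X$ and $t$ as above and an integer $q$ with $0\le q\le|X|$, decide whether one can delete $q$ elements of $X$ so that no sub-multiset of the remaining elements sums to $t$.
\end{definition}

\SSum{} is NP-complete \citep{GJ79}. \SInt{} is $\Sigma_2^P$-complete: it is the problem SSS$^+$ of \citet[Lemma~A.1]{EGORV}; see also \citet{GW25}. We also need its unary version, which we treat in the appendix.

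\begin{lemma}\label{lem:unary}
\SInt{} is {\em NP}-hard with unary input.
\end{lemma}

\section{Scoring Rules}\label{sec:scoring}

In this section $f$ is a scoring rule. Take a tally that is proportional to a point of $W_a$, sum its images under the permutations that fix $a$, and then relabel the candidates. This gives tallies $\vy_c$, $c\in C$, of equal size and with positive entries, and a number $\alpha>0$, such that
$S_c(\vy_c)-S_b(\vy_c)=\alpha$ whenever $b\ne c$.

For $c\ne p$ let $\ell_c=S_p-S_c$. Even if the scores are irrational, we can efficiently compute the sign of $\ell_c(\vd)$ for an integer vector $\vd$. Indeed, it suffices to evaluate $f$ at $N(\vy_p+\vy_c)\pm\vd$, where $N$ is a large constant multiple of $1+\|\vd\|_1$, because only $p$ and $c$ can win at these two tallies.

\begin{theorem}\label{thm:scoring-easy}
If $f$ is a scoring rule, then
\begin{itemize}
\item[(i)] $f$-\Unseat{} is in {\em P}, and hence $f$-\Att{} and $f$-\LAtt{} are in {\em NP};
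\item[(ii)] $f$-\Att{} and $f$-\LAtt{} are in {\em P} with unary input.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rhd_c$ stand for $\ge$ if $p\succ c$, and for $>$ otherwise. Then $p$ wins at $\vw$ if and only if $\ell_c(\vw)\rhd_c0$ for all $c\ne p$. Let $\vd_i$ be the change in district $i$.

\paragraph{Part (i).}
For each $c\ne p$, the defender minimizes $\ell_c$ by recounting the $\BD$ districts with the largest positive values of $\ell_c(\vd_i)$, or all districts with a positive value if there are fewer. She can unseat $p$ if and only if one of these $m-1$ recounts does so.

\paragraph{Part (ii).}
We use the threshold technique of \citet{BS03}. For all reals $g_1,\dots,g_k$,
\[
\min_{|R|\le\BD}\ \sum_{i\notin R}g_i\;=\;\max_{\theta\ge0}\Big(\sum_{i\in[k]}\min\{g_i,\theta\}-\BD\theta\Big).
\]
Every $R$ and $\theta$ give the inequality ``$\ge$''. Equality holds for the greedy $R$ when $\theta$ is the $(\BD+1)$-st largest positive $g_i$, or $0$ if there is none.

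Consequently, an attack is winning if and only if for each $c\ne p$ there is a vector $\vt_c\in\{-n,\dots,n\}^\Omega$ with $\ell_c(\vt_c)\ge0$ such that
\begin{equation}\label{eq:threshold}
\ell_c\Big(\vv+\sum_{i\in[k]}\vd_i^c-\BD\vt_c\Big)\rhd_c0,
\end{equation}
where $\vd_i^c=\vd_i$ if $\ell_c(\vd_i)\le\ell_c(\vt_c)$, and $\vd_i^c=\vt_c$ otherwise. We try all of the polynomially many tuples $(\vt_c)_{c\ne p}$. For each tuple we run a dynamic program over the districts. Its state consists of the number of forged districts and the $m-1$ partial sums of the vectors $\vd_i^c$. There are polynomially many states, and polynomially many feasible changes in each district. We accept if some reachable final state respects the budget $\BA$ and satisfies~\eqref{eq:threshold} for all $c\ne p$.
\end{proof}

Making a specified candidate win remains hard, for the same reason as under Plurality \citep[Theorem~3.1]{EGORV}.

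\begin{theorem}\label{thm:scoring-hard}
If $f$ is a scoring rule, then $f$-\Rec{} and $f$-\LAtt{} are {\em NP}-complete.
\end{theorem}

\begin{proof}
Take an instance $(X,t)$ of \SSum{} with $\Sigma X\neq t$, and let $N=t+\Sigma X$. For distinct candidates $a,b,c$, set
$\vz=(2N+1)\vy_a+2N\vy_b+2N\vy_c$ and $\vd=2(\vy_b-\vy_c)$.
For every integer $\tau$ with $|\tau|\le N$, the vector $\vz+\tau\vd$ is a tally, and $a$ wins there if and only if $\tau=0$.

For $f$-\Rec, use the true total $\vz$, the changes $x\vd$ for $x\in X$ and $-t\vd$, and $\BD=|X|$. At least one change survives the recount, so $a$ can be restored if and only if $(X,t)$ is a yes-instance. For $f$-\LAtt, let $p=a$, use the true total $\vz-t\vd$ and the available changes $x\vd$ for $x\in X$, and set $\BA=|X|$ and $\BD=0$.
\end{proof}

\section{The Geometry of Winning Regions}\label{sec:geometry}

This section contains the two structural results behind the dichotomy. The first identifies the standard rules with convex winning regions. Its proof follows \citet{Y75} and \citet{M95}; we include it because our hypotheses differ from theirs.

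\begin{theorem}\label{thm:convex}
A standard rule with a convex winning region is a scoring rule.
\end{theorem}

\begin{proof}
By continuity, the sets $\Wbar_c$ cover the closed simplex. By neutrality, all winning regions are then nonempty and convex. For $a\ne b$, choose a linear form $g_{ab}$ on $\mathbb{R}^\Omega$ that is positive on $W_a$ and negative on $W_b$, and define
\[
h_{ab}(\vx)=\sum_\sigma\big(g_{\sigma a,\sigma b}(\sigma\vx)-g_{\sigma b,\sigma a}(\sigma\vx)\big),\qquad h_{aa}=0.
\]
For $a\neq b$, the form $h_{ab}$ is positive on $W_a$, and we have $h_{ba}=-h_{ab}$ and $h_{\sigma a,\sigma b}(\sigma\vx)=h_{ab}(\vx)$. In particular, $h_{ab}$ vanishes on every vector that is fixed by swapping $a$ and $b$.

Say that $a$ \emph{beats} $b$ at $\vx$ if $h_{ab}(\vx)>0$. At each point of $\Wbar_c$, nobody beats $c$. Adding a multiple of the all-ones vector does not affect any $h_{ab}$, and positive scaling preserves signs. Hence at every $\vx\in\mathbb{R}^\Omega$ some candidate is unbeaten.

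By convexity, we can average a point of $W_a$ over the permutations that fix $a$ and stay in $W_a$. Relabeling yields points $\vy_c\in W_c$ and a number $\alpha>0$ such that $h_{ab}(\vy_a)=\alpha$ and $h_{ab}(\vy_c)=0$ for all distinct $a,b,c$.

We claim that $h_{ab}+h_{bc}+h_{ca}=0$ for all distinct $a,b,c$. Otherwise this sum is positive at some $\vx$. Let $\sigma$ be the cycle $(a\,b\,c)$, and let $\vx'=\vx+\sigma\vx+\sigma^2\vx$. Each of the three forms takes the value $(h_{ab}+h_{bc}+h_{ca})(\vx)$ at $\vx'$, so $a$ beats $b$, $b$ beats $c$, and $c$ beats $a$ there. Adding a large multiple of $\vy_a+\vy_b+\vy_c$ leaves these three values unchanged, and makes $a$ beat every candidate outside $\{a,b,c\}$. Then every candidate is beaten, a contradiction.

Let $S_a=\frac1m\sum_bh_{ab}$. By the claim, $S_a-S_b=h_{ab}$, and the coefficients of the forms $S_a$ define a scoring rule. If $\vx\in\Wbar_a$, then $a$ has maximum score at $\vx$. Conversely, suppose that $a$ has maximum score at a point $\vx$ of the closed simplex. For $0<\lambda<1$, she beats everyone at $(1-\lambda)\vx+\lambda\vy_a$. This point therefore lies in no $\Wbar_b$ with $b\ne a$, so it lies in $\Wbar_a$. Letting $\lambda\to0$ gives $\vx\in\Wbar_a$. Thus the co-winners are exactly the candidates with maximum score.
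\end{proof}

The second result shows that the behavior in Example~\ref{ex:runoff} is unavoidable once convexity fails.

\begin{definition}[Needle]
An \emph{$N$-needle} for $p$ is a tally $\vz$ together with an integer vector $\vd$ whose entries sum to $0$, such that for every integer $\tau$ with $|\tau|\le N$ the vector $\vz+\tau\vd$ is a tally, and $p$ wins at it if and only if $\tau\ne0$.
\end{definition}

Non-convexity by itself only gives a segment with a losing stretch in the middle. That stretch may occupy a fixed fraction of the segment, whereas we need it to be exponentially short. The next theorem uses neither neutrality nor continuity.

\begin{theorem}\label{thm:needle}
Let $f$ be a voting rule such that some connected component of $W_p$ is not convex. Then for every $N\ge1$ there is an $N$-needle for $p$ with $O(N^2)$ voters. It can be found in time polynomial in $N$. Given an oracle for $f$-\Unseat{} on instances with $\BD=k$, it can be found in time polynomial in $\log N$.
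\end{theorem}

\begin{proof}
Call a rational point of $\Delta$ \emph{losing} if $p$ does not win there. In the first two steps we find a rectangle in which the losing points stay away from three of the sides. This rectangle depends only on $f$, and is built into the algorithm. We then find a line that touches the losing points of a fine grid exactly once.

\paragraph{Step 1: a triangle.}
We begin as in the classical local-to-global arguments for convexity \citep{T28}. The non-convex component is open and connected, so any two of its points are joined by a polygonal path inside it. Pick two of its points whose segment leaves it, and join them by such a path with as few segments as possible. The first three vertices $A,T,B$ of this path satisfy $[A,T]\cup[T,B]\subseteq W_p$ and $[A,B]\not\subseteq W_p$.

A point of $[A,B]\setminus W_p$ has losing points arbitrarily close to it. Since $W_p$ is open, we can move the vertices slightly so that they become rational, the \emph{legs} $[A,T]$ and $[T,B]$ remain in $W_p$, and $[A,B]$ contains a losing point. The vertices are not collinear, as otherwise the legs would cover $[A,B]$.

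\paragraph{Step 2: a rectangle.}
In the plane of the triangle, use the affine coordinates in which $A=(0,0)$, $B=(1,0)$ and $T=(0,1)$. We call the second coordinate the height, and measure distances in the maximum norm. Choose a rational $\varepsilon>0$ such that all points within $2\varepsilon$ of the triangle lie in $\Delta$, and all points within $2\varepsilon$ of a leg lie in $W_p$.

Let $\eta^*$ be the supremum of the heights of the losing points in the triangle, and let $O$ be a losing point in the triangle with height $\eta>\eta^*-\varepsilon$. Note that $\eta<1$. Consider the rectangle
\[
\Pi=[0,1-\eta]\times[\eta-\varepsilon,\eta+2\varepsilon]\subseteq\Delta
\]
around the horizontal chord through $O$. A point of $\Pi$ within $\varepsilon$ of a vertical side is within $2\varepsilon$ of an endpoint of the chord, so it is not losing. Nor is a point of $\Pi$ with height above $\eta+\varepsilon$: either it lies in the triangle above height $\eta^*$, or the vertical segment from it down to the chord meets a leg.

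Rescale the coordinates so that $\Pi=[0,1]\times[-1,2]$. Then $O$ has height $0$, and for some rational $\delta>0$ all losing points of $\Pi$ lie in $[\delta,1-\delta]\times[-1,1]$.

\paragraph{Step 3: a line.}
Let $Q$ be the least multiple of the denominator of the first coordinate of $O$ such that $\delta Q\ge N$. We identify a pair of integers $(i,j)$ with the point $(i/Q,\,j/Q^2)$, which lies in $\Pi$ when $0\le i\le Q$ and $-Q^2\le j\le2Q^2$. Multiplying these points of $\Delta$ by a fixed multiple of $Q^2$ turns them into tallies of a common size $O(N^2)$.

Let $Z$ be the set of losing pairs in $\Pi$. It contains a pair with $j=0$, and each of its pairs satisfies $N\le i\le Q-N$ and $j\le Q^2$. For $s\in\{0,\dots,Q\}$ define
\[
\mu(s)=\max_{(i,j)\in Z}(j+si)\in[0,2Q^2].
\]
Let $I(s)$ be the set of first coordinates of the maximizers, and let $\iota(s)=\min I(s)$. If $(i,j)$ is a maximizer for $s$ and $(i',j')$ is a maximizer for $s+1$, then adding the two optimality inequalities gives $i\le i'$. Hence $\max I(s)\le\iota(s+1)$.

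Since $\iota(0)\ge0$ and $\iota(Q)<Q$, binary search finds an $s$ with $\iota(s)\ge s$ and $\iota(s+1)<s+1$. For this $s$,
\[
\max I(s)\le\iota(s+1)\le s\le\min I(s),
\]
so the maximizer $(i,j)$ is unique. For $|\tau|\le N$, the pair $(i+\tau,\,j-s\tau)$ has first coordinate in $[0,Q]$ and second coordinate $\mu(s)-s(i+\tau)\in[-Q^2,2Q^2]$. It therefore lies in $\Pi$. It also attains the value $\mu(s)$, so it is losing only for $\tau=0$. The corresponding tallies form an $N$-needle.

\paragraph{Step 4: computation.}
In time polynomial in $N$ we can evaluate $f$ on the entire grid. For the oracle algorithm, it suffices to compute $\iota(s)$ for a given $s$. Two binary searches, first for $\mu(s)$ and then for $\iota(s)$, reduce this to the following question. Given $i_0\in\{0,\dots,Q\}$ and $\mu_0\in\{0,\dots,2Q^2\}$, does $Z$ contain a pair with $i\le i_0$ and $j+si\ge\mu_0$? Equivalently, we ask whether one of the pairs
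\[
(0,\mu_0)+\alpha(1,-s)+\beta(0,1),\qquad \alpha\in\{0,\dots,i_0\},\quad\beta\in\{0,\dots,2Q^2-\mu_0\},
\]
is losing. All of these pairs lie in $\Pi$. Each of the two ranges is the set of subset sums of $O(\log Q)$ positive integers, namely consecutive powers of two and a remainder. By Lemma~\ref{lem:realize}, the corresponding tallies are exactly the results of all possible recounts in an election with $O(\log Q)$ districts. If $p$ is not the reported winner of this election, the answer is yes. Otherwise we ask the oracle.
\end{proof}

\section{Non-Scoring Rules}\label{sec:hard}

By Theorem~\ref{thm:convex}, if a standard rule is not a scoring rule, then $W_p$ is connected and not convex. The two hardness results of this section therefore apply to all such rules. We start with the defender and then turn to the attacker.

\subsection{The Defender's Problem}

\begin{theorem}\label{thm:defender}
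Let $f$ be a voting rule such that some component of $W_p$ is not convex. Then
\begin{itemize}
\item[(i)] $f$-\Unseat{} and $f$-\Rec{} are {\em NP}-complete under Turing reductions;
\item[(ii)] unless $\mathrm{P}=\mathrm{NP}$, for no $\varepsilon>0$ can one find in polynomial time, whenever $p$ can be unseated, a recount that does so and has at most $k^{1-\varepsilon}$ times the minimum size.
\end{itemize}
\end{theorem}

\begin{proof}
Take an instance $(X,t)$ of \SSum{} with $\Sigma X\ne t$, and an integer $F\ge0$. Let the multiset $Y$ consist of
\begin{itemize}
\item the number $(F+1)x$ for each $x\in X$;
\item $F$ copies of $1$;
\item the number $-(F+1)t-F$.
\end{itemize}
Let $N=\sum_{y\in Y}|y|$. Using the oracle, compute an $N$-needle $(\vz,\vd)$, and build an election with true total $\vz$ and changes $y\vd$ for $y\in Y$. Since $\Sigma Y\ne0$, the reported winner is $p$. A recount unseats $p$ if and only if the numbers of the districts that remain forged sum to $0$.

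A nonempty sub-multiset of $Y$ with sum $0$ contains the negative number. Working modulo $F+1$, we see that it contains all $F$ ones, so its other elements correspond to a solution of $(X,t)$. Conversely, every solution gives such a sub-multiset. Hence $|X|$ recounts suffice in a yes-instance, whereas all $|X|+F+1$ forged districts must be recounted in a no-instance.

Taking $F=0$ and $\BD=|X|$ proves (i) for $f$-\Unseat. This problem in turn reduces to $m-1$ instances of $f$-\Rec. For (ii), note that an approximation algorithm decides whether some recount unseats $p$, so it can serve as the oracle in Theorem~\ref{thm:needle}. If $F$ is a sufficiently large polynomial in $|X|$, it also distinguishes the two cases above.
\end{proof}

\subsection{The Attacker's Problem}

\begin{theorem}\label{thm:list}
Let $f$ be a voting rule such that some component of $W_p$ is not convex. Then, even if every list contains at most one forged tally, $f$-\LAtt{} is
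\begin{itemize}
\item[(i)] {\em NP}-complete with unary input;
\item[(ii)] $\Sigma_2^P$-complete under Turing reductions with binary input.
\end{itemize}
\end{theorem}

\begin{proof}
Take an instance $(X,t,q)$ of \SInt. We first move the target to zero with a gadget of \citet{EGORV}. Let $J=t+\Sigma X+1$, and let $Y$ consist of $X$, $2q+1$ copies of $J$, and $q+1$ copies of $-t-(q+1)J$.

A nonempty sub-multiset of $Y$ with sum $0$ contains exactly one negative number, since two of them outweigh all positive numbers together. Its part $X'$ inside $X$ then satisfies $\Sigma X'\equiv t\pmod J$, so $\Sigma X'=t$. Moreover, after any $q$ deletions from $Y$, one negative number and $q+1$ copies of $J$ remain. It follows that $(X,t,q)$ is a yes-instance if and only if we can keep $|Y|-q$ elements of $Y$ so that no nonempty sub-multiset of them sums to $0$.

Let $(\vz,\vd)$ be an $N$-needle, where $N=\sum_{y\in Y}|y|$. Build an election with true total $\vz$ that has, for each $y\in Y$, a district whose only available change is $y\vd$. The remaining district has an empty list. Set $\BA=|Y|-q$ and $\BD=\BA-1$. If the attacker forges fewer than $\BA$ districts, the defender restores $\vz$. If he forges exactly $\BA$, she can leave any nonempty subset of them in place, and must leave some nonempty subset. Thus he has a winning attack if and only if $(X,t,q)$ is a yes-instance.

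With unary input, $N$ is polynomial and the needle is computed directly, so Lemma~\ref{lem:unary} gives (i). With binary input, we compute the needle with an NP oracle. By (i), an oracle for $f$-\LAtt{} can play this role, and (ii) follows. The upper bounds are given by Proposition~\ref{prop:upper}.
\end{proof}

In this construction only $p$ and the true winner can ever be elected. Hence the lower bounds of Theorem~\ref{thm:list} hold for a defender with arbitrary preferences, as long as she prefers the true winner to $p$. Combining the results so far, we obtain our characterization.

\begin{theorem}\label{thm:main}
Suppose that $\mathrm{P}\ne\mathrm{NP}$. For a standard rule $f$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is a scoring rule;
\item[(ii)] $f$-\Unseat{} is in {\em P};
\item[(iii)] $f$-\LAtt{} with unary input is in {\em P}.
\end{itemize}
Moreover, there is no standard rule $f$ for which $f$-\Rec{} is in {\em P}.
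\end{theorem}

\begin{proof}
For scoring rules, apply Theorems~\ref{thm:scoring-easy} and~\ref{thm:scoring-hard}. For the other standard rules, apply Theorems~\ref{thm:convex}, \ref{thm:defender} and~\ref{thm:list}.
\end{proof}

\section{Unrestricted Forgeries}\label{sec:free}

In $f$-\Att{} the attacker chooses what to write on the ballots, so he can step off any line that a reduction prescribes. A needle is then not enough. We show that hardness persists when the region where $p$ loses has a corner. Call a linear form $L$ on $\mathbb{R}^\Omega$ \emph{balanced} if $\max_rL(r)=-\min_rL(r)$, where $L(r)$ is its value on the single ballot $r$. The difference between two candidates' scores is balanced. On rankings, so is every linear combination of majority margins.

\begin{definition}[Notch]
A \emph{notch} for $p$ consists of a rational point $\vz\in\Delta$ and two linearly independent, balanced, rational linear forms $L_1,L_2$ that vanish at $\vz$, with the following property. At the rational points of some neighborhood of $\vz$, candidate $p$ loses if both forms are positive, and wins if at least one is negative.
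\end{definition}

\begin{definition}[Polyhedral rule]
A standard rule is \emph{polyhedral} if
\begin{itemize}
\item it is constant on each open cell into which the zero sets of finitely many nonzero, balanced, rational linear forms cut $\Delta$, and
\item for each $c$, every point of $\Delta$ has arbitrarily small neighborhoods whose intersection with $W_c$ is connected or empty.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:notch}
For every $m\ge3$, the following rules have a notch:
\begin{itemize}
\item[(i)] every polyhedral rule that is not a scoring rule;
\item[(ii)] Plurality with Runoff, Instant Runoff, Maximin, Schulze, Ranked Pairs, Kemeny and Copeland.
\end{itemize}
\end{proposition}

\begin{proof}
We treat the general family first.

\paragraph{Part (i).}
Let $Z$ be the closure of the union of the cells where $p$ loses. By continuity, $W_p=\Delta\setminus Z$. By Theorem~\ref{thm:convex} and Step~1 of the proof of Theorem~\ref{thm:needle}, some triangle with both legs in $W_p$ meets $Z$. Perturb it so that its legs stay in $W_p$, its interior meets a cell where $p$ loses, and its plane is generic. The last condition means that the plane misses every intersection of the defining hyperplanes that has codimension at least $3$, and meets the other intersections transversally.

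Let $\vz$ be the leftmost of the highest points of $Z$ in the triangle. It lies in the interior of the triangle. Near $\vz$, the intersection of $Z$ with the plane is a nonempty finite union of closed sectors, all within an angle smaller than $\pi$. So at least two hyperplanes pass through $\vz$. By genericity, all hyperplanes through $\vz$ share a flat of codimension $2$, and near $\vz$ the set $Z$ is the product of this flat with the union of the sectors. This union is a single sector, since otherwise $W_p$ would be disconnected in every small neighborhood of $\vz$. Thus $Z=\{L_1\ge0,\,L_2\ge0\}$ near $\vz$, where $L_1$ and $L_2$ are defining forms up to sign. Replacing $\vz$ by a nearby rational point of the flat gives a notch.

\paragraph{Part (ii).}
Let $p$ be the first candidate in $\succ$, and let $a,b$ be two others. We describe distributions over rankings that have these three candidates on top. To obtain $\vz\in\Delta$, mix them with a small rational multiple of the uniform distribution.

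For the two runoff rules, give equal weight to $pab$, $apb$ and $bpa$. Near $\vz$ all other candidates drop out first, and $p$ wins a runoff against either $a$ or $b$. Let $L_1$ and $L_2$ be the leads of $a$ and $b$ over $p$ in first places. For Instant Runoff, first places are counted among these three candidates. Then $p$ misses the final round if both leads are positive, and reaches it if one of them is negative.

For the other rules, give equal weight to $pab$ and $bpa$, and let $\mg(c,c')$ be the majority margin of $c$ over $c'$. Near $\vz$, our three candidates beat all others by wide margins, $p$ beats $a$ by a wide margin, and $\mg(b,p)$ and $\mg(b,a)$ are close to $0$. If $\mg(b,p)<0$, then $p$ is the Condorcet winner, and if both margins are positive, then $b$ is. In the cycle $p\to a\to b\to p$, Maximin, Schulze, Ranked Pairs and Kemeny overrule the smallest margin. So these rules elect $p$ if $\mg(b,p)<\max\{0,\mg(a,b)\}$, and elect $b$ if the reverse strict inequality holds. We take $L_1=\mg(b,p)$ and $L_2=\mg(b,p)+\mg(b,a)$. Copeland resolves the cycle in favor of $p$ by tie-breaking, so for this rule we take $L_2=\mg(b,a)$ instead.
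\end{proof}

\begin{theorem}\label{thm:free}
If $f$ has a notch, then $f$-\Att{} is {\em NP}-complete with unary input and $\Sigma_2^P$-complete with binary input, both under many-one reductions.
\end{theorem}

In particular, for polyhedral rules one can replace $f$-\LAtt{} by $f$-\Att{} in Theorem~\ref{thm:main}. The idea of the proof is to single out one ballot $r^*$ that the attacker is meant to write everywhere. Any other forgery is less effective at lowering $L_1+L_2$. This loss alone does not help the defender, who needs both forms to be positive. We therefore add districts, at geometrically increasing scales, that let her trade one form against the other.

We first normalize the notch. Write $L=(L_1,L_2)$. For $\va\in\mathbb{R}^2$, let $\tot{\va}=a_1+a_2$ and $\|\va\|=\max\{|a_1|,|a_2|\}$. Given a ballot $r^*$, let
\[
\Phi(\vw)=L(\vw)-|\vw|\,L(r^*)
\]
be the decrease in $L$ when all ballots of a tally $\vw$ are rewritten as $r^*$. Let $K$ be the convex cone generated by the vectors $L(r)-L(r^*)$, $r\in\Omega$, so that $\Phi(\vw)\in K$ for every tally $\vw$.

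\begin{lemma}\label{lem:normal}
After multiplying $L_1$ and $L_2$ by positive rationals, we can choose a ballot $r^*$, a vector $\ve\in\mathbb{Z}_{>0}^2$ and a constant $\kappa\ge1$ such that
\begin{itemize}
\item[(i)] $\|\va\|\le\kappa\tot{\va}$ for all $\va\in K$;
\item[(ii)] $\mathbb{Z}^2\subseteq L(\mathbb{Z}^\Omega)$, and for each $\va\in K\cap\mathbb{Z}^2$ we can efficiently find a tally $\vw$ with $\Phi(\vw)=\va$ and $|\vw|\le\kappa\tot{\va}$;
\item[(iii)] $\ve+[-1,1]^2\subseteq K$;
\item[(iv)] for $j=1,2$ there is a tally $\vw^j$ with $\tot{\Phi(\vw^j)}=\tot{\ve}$ and $L_j(\vw^j)-|\vw^j|\min_rL_j(r)\le e_j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the points $L(r)$. Since $L$ has rank $2$ and vanishes at the positive vector $\vz$, the origin is in the interior of $P$. Let $\va^1,\dots,\va^s$ be the vertices of the lower left boundary of $P$, from left to right. Each of them is the unique minimizer of some positive rational combination of the coordinates. Moreover, $\va^1$ minimizes the first coordinate and $\va^s$ minimizes the second.

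We claim that one of these vertices is smaller, in both coordinates, than some point of $P$. If $s=1$, use the origin. If $s\ge3$, then $\va^2$ is smaller than a suitable point of the segment $[\va^1,\va^3]$. Let $s=2$. If $\va^1$ maximized the second coordinate and $\va^2$ maximized the first, then balance would give $\va^2=-\va^1$, and the origin would lie on an edge of $P$. So, by symmetry, we may assume that some point of $P$ has a larger second coordinate than $\va^1$. Moving that point slightly towards the origin proves the claim.

Let $L(r^*)$ be the vertex given by the claim. Scale the forms so that it is the unique minimizer of $\tot{\cdot}$ on $P$, which gives (i). The cone $K$ is generated by two linearly independent vectors of the form $L(r)-L(r^*)$. After dividing $L$ by a suitable integer, the lattice spanned by these two vectors contains $\mathbb{Z}^2$. This gives (ii), for a large enough $\kappa$. By the claim, the interior of $K$ contains a rational vector with positive coordinates. A large integral multiple $\ve$ of it satisfies (iii).

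It remains to prove (iv). If $r^*$ minimizes $L_j$, use (ii) to choose $\vw^j$ with $\Phi(\vw^j)=\ve\pm(1,-1)$, where the sign makes the $j$-th coordinate equal to $e_j-1$. Otherwise, take a ballot $r$ that minimizes $L_j$, and let $\vw^j$ consist of $\tot{\ve}/\tot{L(r)-L(r^*)}$ copies of $r$. We may choose $\ve$ so that this number is an integer. The left-hand side of the inequality in (iv) is then $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The upper bounds are given by Proposition~\ref{prop:upper}. Both lower bounds come from one reduction from \SInt, in which all numbers are polynomial in $|X|$, $t$ and $\Sigma X$.

\paragraph{The construction.}
Let $\beta\ge\max\{8\kappa,\tot{\ve}\}$ be an integer constant, to be fixed below. Given $(X,t,q)$, set
\[
u=2\beta(|X|+6\beta^2+1),\qquad\mu=u^3,\qquad\Lambda=8u\mu,\qquad\vb=(1,-1).
\]
Let $G$ be the least power of two with $G\ge\Lambda(t+\Sigma X)$, and let $H=2uG$. We call $1,2,4,\dots,G$ the \emph{levels}. In the following \emph{open} districts, the attacker may rewrite all ballots. Their true tallies exist by Lemma~\ref{lem:normal}.
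\begin{itemize}
\item For each $x\in X$ there is a \emph{number district} with $\Phi(\vv_i)=H\ve+\Lambda x\vb$.
\item For each level $g<G$ there are $2u+q$ \emph{adjusters of type $1$}, with $\Phi(\vv_i)=H\ve+g(-2u,\,2u+1)$, and $2u+q$ \emph{adjusters of type $2$}, with $\Phi(\vv_i)=H\ve+g(2u+1,\,-2u)$.
\item At level $G$ there are $2u+q$ adjusters of each type $j\in\{1,2\}$, with $\vv_i=(H+G)\vw^j$.
\end{itemize}
One more district, with $\gamma_i=0$, brings the true total to $N\vz+\vw$. Here $\vw$ is an integer vector with entries $O(uH)$ such that
\[
L(\vw)=uH\ve+\Lambda t\vb+(\mu,\mu),
\]
and $N$ is a large constant multiple of $\|\vw\|_1$ plus the number of voters in open districts, chosen so that $N\vz$ is integral. More precisely, the constant multiplies the sum of these two quantities, and is so large that the last district has a nonnegative tally and every total that can arise is proportional to a point in the neighborhood given by the notch. Let $\BA$ be the number of open districts minus $q$, and let $\BD=\BA-u$.

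Since a district in $M$ may be left as it is, we may assume that $M$ consists of exactly $\BA$ open districts. In effect, the defender then chooses a set $U\subseteq M$ with $|U|\ge u$ that she does not recount. For an open district $i$ and a set $U$ of open districts, define
\[
\varepsilon(i)=L(\vv_i)-L(\tv_i)-H\ve=\Phi(\vv_i)-\Phi(\tv_i)-H\ve,
\qquad
\pi(U)=\sum_{i\in U}\varepsilon(i)-\Lambda t\vb.
\]
After the recount, the value of $L$ is
\begin{equation}\label{eq:outcome}
(\mu,\mu)-\pi(U)-(|U|-u)H\ve.
\end{equation}
Each open district has $O(H)$ voters, with a constant that depends only on the notch. Hence we can fix $\beta$ so that, under every attack,
\begin{equation}\label{eq:size}
\|\varepsilon(i)\|\le\beta uG\quad\text{for every open district }i.
\end{equation}

\paragraph{Yes-instances.}
The attacker leaves out the $q$ number districts that correspond to the deleted elements, and rewrites all ballots in the other open districts as $r^*$. Then $\Phi(\tv_i)=0$ for $i\in M$. Let $U\subseteq M$ with $|U|\ge u$, and let $\Gamma$ be the sum of the levels of the adjusters in $U$. We have $\tot{\pi(U)}\ge\Gamma$. If $|U|>u$ or $\Gamma>2\mu$, then the coordinates of~\eqref{eq:outcome} have a negative sum, so $p$ wins.

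Otherwise $|U|=u$, and $U$ contains no adjuster of level $G$. The numbers in $U$ do not sum to $t$, so $\pi(U)$ is within distance $3u\Gamma\le6u\mu$ of a nonzero integer multiple of $\Lambda\vb$. One of its coordinates is therefore at least $\Lambda-6u\mu>\mu$, and again $p$ wins.

\paragraph{No-instances.}
Fix any attack. By~\eqref{eq:outcome}, it suffices to find $U\subseteq M$ with $|U|=u$ such that both coordinates of $\pi(U)$ are smaller than $\mu$. As $M$ omits only $q$ open districts, it contains a set $S$ of number districts whose numbers sum to $t$. Then $-\pi(S)=\sum_{i\in S}\Phi(\tv_i)\in K$, so
\begin{equation}\label{eq:S}
\|\pi(S)\|\le-\beta\tot{\pi(S)}.
\end{equation}

Call an adjuster $i$ of level $g$ and type $j$ \emph{reliable} if
\[
\varepsilon_j(i)\le-ug,\qquad\|\varepsilon(i)\|\le\beta ug,\qquad\tot{\varepsilon(i)}\le\beta g.
\]
Every adjuster of level $G$ is reliable. Indeed, Lemma~\ref{lem:normal}(iv) and $e_j\le u$ give
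$\varepsilon_j(i)\le(H+G)(e_j-1)-He_j\le-uG$.
The second condition is~\eqref{eq:size}, and the third holds because $\tot{\varepsilon(i)}\le G\tot{\ve}$.

For an adjuster of level $g<G$, let $\rho=\|\Phi(\tv_i)\|$. If $\rho\le ug$, the adjuster is reliable. If $\rho>ug$, then $\|\varepsilon(i)\|\le4\rho$ and $-\tot{\varepsilon(i)}\ge\rho/\kappa-g\ge\rho/(2\kappa)$. Thus every unreliable adjuster of level $g$ satisfies
\begin{equation}\label{eq:unreliable}
\|\varepsilon(i)\|\le-\beta\tot{\varepsilon(i)}\qquad\text{and}\qquad-\tot{\varepsilon(i)}\ge ug/\beta.
\end{equation}

Call a level \emph{intact} if $M$ contains at least $u$ reliable adjusters of each type at that level. The set $M$ contains at least $2u$ adjusters of each type and level, so level $G$ is intact. Let $g_0$ be the least level such that all levels from $g_0$ to $G$ are intact. If $g_0=1$, let $T=S$. Otherwise $M$ contains more than $u$ unreliable adjusters of level $g_0/2$, and we let $T$ consist of $S$ and $6\beta^2$ of them. Put $\eta=-\tot{\pi(T)}$. By~\eqref{eq:S}, \eqref{eq:unreliable} and the choice of $u$,
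\[
\|\pi(T)\|\le\beta\eta,\qquad|T|+1\le\frac{u}{2\beta},\qquad\text{and}\quad\eta\ge3\beta ug_0\ \text{ if }g_0>1.
\]

Suppose first that $\eta<3\beta ug_0$, so that $g_0=1$. Extend $T$ to a set $U$ of size $u$ with reliable adjusters of level $1$. Then $\|\pi(U)\|\le3\beta^2u+\beta u^2<\mu$, and we are done.

Otherwise, let $g$ be the largest level with $3\beta ug\le\eta$. Then $g\ge g_0$, so $g$ is intact. We claim that $\|\pi(T)\|\le u^2g/2$. If $g<G$, then $\eta<6\beta ug$, so $\|\pi(T)\|\le6\beta^2ug\le u^2g/2$. If $g=G$, then~\eqref{eq:size} and $\Lambda t\le G$ give $\|\pi(T)\|\le(|T|+1)\beta uG\le u^2G/2$.

Let $w=u-|T|\ge u/2$. Let $U_0$ consist of $T$ and $w$ reliable adjusters of level $g$ and type $1$. Obtain $U_1,\dots,U_w$ by replacing these adjusters, one at a time, with reliable adjusters of level $g$ and type $2$. All adjusters are taken from $M$, and each $U_l$ has size $u$. Since $wug\ge u^2g/2$, we have $\pi_1(U_0)\le0$ and $\pi_2(U_w)\le0$. Furthermore,
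\[
\tot{\pi(U_l)}\le-\eta+w\beta g\le-2\beta ug
\qquad\text{and}\qquad
\|\pi(U_{l+1})-\pi(U_l)\|\le2\beta ug.
\]
Take the largest $l$ with $\pi_1(U_l)\le0$. If $l=w$, then $\pi_2(U_l)\le0$. If $l<w$, then $\pi_1(U_l)>-2\beta ug$, so $\pi_2(U_l)=\tot{\pi(U_l)}-\pi_1(U_l)<0$. In both cases, recounting $M\setminus U_l$ unseats $p$.
\end{proof}

For the rules in Proposition~\ref{prop:notch}(ii), the same candidate wins at all points near $\vz$ where both forms are positive, and the true total in our construction is such a point. So for these rules, too, the lower bounds hold for any defender who prefers the true winner to $p$.

\section{Conclusion and Open Problems}

The greedy defense that works for Plurality extends to all scoring rules, and no other standard rule admits an efficient defense unless $\mathrm{P}=\mathrm{NP}$. The same boundary governs the attacker. This leaves the designer of an election with a trade-off. Scoring rules make it easy to decide where to recount, whatever the size of the districts. Under rules such as Plurality with Runoff the defender needs pseudo-polynomial time, but the attacker faces a strongly NP-hard problem already with three candidates. These are worst-case statements, and we make no claim about typical elections.

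The main question that we leave open is whether the conclusion of Theorem~\ref{thm:free} holds for every standard rule that is not a scoring rule. Our proof uses a corner with flat, balanced sides, and we do not know whether this can be avoided. It would also be interesting to know whether the Turing reductions of Section~\ref{sec:hard} can always be replaced by many-one reductions.

Our algorithms for scoring rules rely on the defender's aim being to unseat $p$, and do not apply to a defender who would rather keep $p$ than elect certain other candidates. Finally, one could let the defender guard some districts before the attack and recount others after it, as Elkind et al.\ suggest. We expect that the gap of one level between scoring rules and the other rules persists in this three-stage game.

\begin{thebibliography}{99}

\bibitem[Bertsimas and Sim(2003)]{BS03}
D.~Bertsimas and M.~Sim.
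Robust discrete optimization and network flows.
\emph{Mathematical Programming}, 98:49--71, 2003.

\bibitem[Caprara et~al.(2014)]{CCLW14}
A.~Caprara, M.~Carvalho, A.~Lodi, and G.~J. Woeginger.
A study on the computational complexity of the bilevel knapsack problem.
\emph{SIAM Journal on Optimization}, 24(2):823--838, 2014.

\bibitem[Conitzer et~al.(2007)]{CSL07}
V.~Conitzer, T.~Sandholm, and J.~Lang.
When are elections with few candidates hard to manipulate?
\emph{Journal of the ACM}, 54(3), Article 14, 2007.

\bibitem[Dey et~al.(2019)]{DMNS19}
P.~Dey, N.~Misra, S.~Nath, and G.~Shakya.
A parameterized perspective on protecting elections.
In \emph{Proceedings of IJCAI}, 2019. arXiv:1905.11838.

\bibitem[Elkind et~al.(2021)]{EGORV}
E.~Elkind, J.~Gan, S.~Obraztsova, Z.~Rabinovich, and A.~A. Voudouris.
Protecting elections by recounting ballots.
\emph{Artificial Intelligence}, 290:103401, 2021.
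Numbered statements refer to arXiv:1906.07071.

\bibitem[Faliszewski et~al.(2009)]{FHH09}
P.~Faliszewski, E.~Hemaspaandra, and L.~A. Hemaspaandra.
How hard is bribery in elections?
\emph{Journal of Artificial Intelligence Research}, 35:485--532, 2009.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[Gowda et~al.(2020)]{GMP20}
K.~N. Gowda, N.~Misra, and V.~Patel.
A parameterized perspective on attacking and defending elections.
arXiv:2005.03176, 2020.

\bibitem[Gr{\"u}ne and Wulf(2025)]{GW25}
C.~Gr{\"u}ne and L.~Wulf.
The complexity of blocking all solutions.
arXiv:2502.05348, 2025.

\bibitem[Hemaspaandra and Hemaspaandra(2007)]{HH07}
E.~Hemaspaandra and L.~A. Hemaspaandra.
Dichotomy for voting systems.
\emph{Journal of Computer and System Sciences}, 73(1):73--83, 2007.

\bibitem[Hemaspaandra and Schnoor(2016)]{HS16}
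E.~Hemaspaandra and H.~Schnoor.
Dichotomy for pure scoring rules under manipulative electoral actions.
In \emph{Proceedings of ECAI}, pages 1071--1079, 2016.

\bibitem[Mossel et~al.(2013)]{MPR13}
E.~Mossel, A.~D. Procaccia, and M.~Z. R{\'a}cz.
A smooth transition from powerlessness to absolute power.
\emph{Journal of Artificial Intelligence Research}, 48:923--951, 2013.

\bibitem[Myerson(1995)]{M95}
R.~B. Myerson.
Axiomatic derivation of scoring rules without the ordering assumption.
\emph{Social Choice and Welfare}, 12(1):59--74, 1995.

\bibitem[Tietze(1928)]{T28}
H.~Tietze.
{\"U}ber Konvexheit im kleinen und im gro{\ss}en und {\"u}ber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen.
\emph{Mathematische Zeitschrift}, 28:697--707, 1928.

\bibitem[Xia and Conitzer(2008)]{XC08}
L.~Xia and V.~Conitzer.
Generalized scoring rules and the frequency of coalitional manipulability.
In \emph{Proceedings of ACM EC}, pages 109--118, 2008.

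\bibitem[Yin et~al.(2018)]{Yin18}
Y.~Yin, Y.~Vorobeychik, B.~An, and N.~Hazon.
Optimal defense against election control by deleting voter groups.
\emph{Artificial Intelligence}, 259:32--51, 2018.

\bibitem[Young(1975)]{Y75}
H.~P. Young.
Social choice scoring functions.
\emph{SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\end{thebibliography}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:unary}}

We reduce from \textsc{Vertex Cover}, which is NP-complete \citep{GJ79}. We encode the vertices by integers with distinct pairwise sums, an idea that \citet{CCLW14} used for a bilevel knapsack problem.

Consider a graph on the vertex set $[\nu]$ and a budget $q\le\nu$. For $i\in[\nu]$ let $a_i=i+2\nu i^2$. For $i\ne j$ we have $i+j<2\nu$, so $a_i+a_j$ determines both $i+j$ and $i^2+j^2$, and hence the pair $\{i,j\}$. Let $A=2a_\nu+1$, $x_i=A+a_i$, and $t=6A+\sum_ix_i$. Note that $A<x_i<3A/2$. The multiset $X$ contains
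\begin{itemize}
\item the \emph{vertex number} $x_i$, for each $i\in[\nu]$;
\item $q+1$ copies of the \emph{edge number} $t-x_i-x_j$, for each edge $\{i,j\}$.
\end{itemize}
All these numbers are polynomial in $\nu$.

The vertex numbers sum to less than $t$, and every edge number exceeds $t-3A>t/2$. Hence a sub-multiset with sum $t$ contains exactly one edge number, say that of $\{i,j\}$. Its other elements are vertex numbers with sum $x_i+x_j\in(2A,3A)$. There are exactly two of them, so they are $x_i$ and $x_j$. Conversely, each edge gives such a sub-multiset.

After $q$ deletions, a copy of every edge number remains. Therefore the deletions destroy all sub-multisets with sum $t$ if and only if the deleted vertex numbers correspond to a vertex cover. Thus $(X,t,q)$ is a yes-instance if and only if the graph has a vertex cover of size at most $q$.
\hfill\qed

\end{document}
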